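\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hI}{\widehat{I}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Recovering local homology and strata at every point of a sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mileyko showed that Vietoris--Rips complexes of an $\e$-sample of a stratified set recover its local homology outside a shrinking neighborhood of the strata boundaries. We remove this exceptional region and quantify the error. For stratified sets of any depth, we split the sample into clusters that correspond bijectively to the canonical homology strata and converge to them in the Hausdorff metric, and we compute at every sample point the local homology along its stratum. The error is $O(\e)$ for transverse unions of manifolds and for bi-Lipschitz polyhedra, and a power of $\e$ for subanalytic sets. The same bounds hold for the width of Mileyko's exceptional region, which confirms the linear bound he proposed. The linear rate is optimal, and Whitney stratified sets admit no general rate. Finally, one choice of scales works for all subanalytic sets, whereas no method of any kind works for all Whitney stratified curves.
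\end{abstract}
\maketitle

\section{Introduction}

The local homology $H(K,K-\{x\})$ of a set $K$ distinguishes boundary points, branch points, and manifold points of different dimensions. It is therefore a natural tool for describing the singularities of a space that is known only through a finite sample. Bendich et al.\ \cite{BCEHM} showed how to infer it at a single point. Skraba and Wang \cite{SW} approximated its multi-scale version by Vietoris--Rips complexes, and Dey, Fan and Wang \cite{DFW} recovered it at all points of a closed manifold.

Our starting point is the main result of Mileyko \cite[Corollary 1]{M}. Let $K$ be a compact neighborhood retract with a tame homology stratification, for instance a Whitney stratification, and let $P$ be an $\e$-sample of $K$. Then the image of one homomorphism between relative homology groups of Vietoris--Rips complexes of $P$ is the true local homology at all points whose distance to the boundary of their stratum is at least $w(\e)$, where $w(\e)\to0$.

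This leaves three problems. First, $w(\e)$ is bounded in \cite{M} only for smooth manifolds with boundary. The conclusion of that paper proposes $w(\e)=O(\e)$ for closed stratified subsets of transverse unions of manifolds, and raises the question of bounds for Whitney stratified sets. Second, nothing is asserted inside the exceptional region. Since that region is described in terms of the unknown strata, one cannot tell which computed groups to trust. Third, the strata themselves are not recovered.

The third problem has been studied in several settings. Bendich, Wang and Mukherjee \cite{BWM} cluster sample points by comparing local homology at a fixed radius, under conditions imposed on pairs of points. Nanda \cite{N} and Brown and Wang \cite{BW} compute canonical stratifications when a cell structure is given. Linearly embedded complexes of dimension one and two are treated in \cite{BTW,B}. Aamari and Berenfeld \cite{AB} estimate, at optimal rates, the layers of each dimension in a union of closed immersed manifolds, but not the local topology where they meet. The closest result that we know is due to M\"ader and Waas \cite{MW}. They prove Hausdorff convergence of an estimated stratification for a class of Whitney stratified spaces with two strata whose singular points are detected by tangent cones.

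We address all three problems, for any number of strata.
\begin{enumerate}
\item We give a procedure with no exceptional points. It recovers the canonical filtration of $K$, and every group it reports is the local homology of $K$ at a nearby point (Theorem \ref{thm:main}). The hypothesis is purely topological and weaker than that of \cite{M} (Theorem \ref{thm:exist}). If there are finitely many locally connected canonical strata, they are recovered individually.
\item We bound the error of this procedure, and the width $w(\e)$ in \cite{M}, by the modulus of continuity of local triangulations (Theorem \ref{thm:atlas}). In particular, we prove the linear bound proposed in \cite{M}.
\item We show that the linear rate is optimal and that no rate holds for Whitney stratified sets in general (Theorem \ref{thm:lower}).
\item We show that the scales can be chosen independently of $K$ among subanalytic sets (Corollary \ref{cor:free}), but not among Whitney stratified sets (Theorem \ref{thm:nouniv}).
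\end{enumerate}
The following corollary summarizes the positive results in Euclidean space. The canonical strata are defined in Section \ref{sec:strat}.

\begin{corollary}\label{cor:intro}
Let $K\subset\R^n$ be a compact Whitney stratified set or, more generally, a compact triangulable set. There is a function $w(\e)\to0$ such that, for all small $\e$, the procedure of Section \ref{sec:all}, run with suitable scales, splits any $\e$-sample $P$ of $K$ into clusters with the following properties.
\begin{enumerate}
\item The clusters correspond bijectively to the canonical strata of $K$, and each is within Hausdorff distance $w(\e)$ of its stratum.
\item At every point of $P$, the computed group is isomorphic to the local homology of $K$ along the stratum of its cluster.
\end{enumerate}
One can take $w(\e)=C\e$ if $K$ is a closed union of strata of a transverse union of closed smooth manifolds, or is bi-Lipschitz homeomorphic to a polyhedron. One can take $w(\e)=C\e^{\gamma}$, for some $\gamma>0$, if $K$ is subanalytic.
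\end{corollary}

The groups that we compute are those of \cite{M}. Comparing them at neighboring points is the idea of \cite{BWM}, and is also suggested in \cite{M}. We make the comparison between two widely separated scales and repeat it along the singular set found in the previous round. We do not determine the best exponent $\gamma$, and we make no attempt to optimize constants.

Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:rec} proves the recovery theorems in terms of a single function, called a gauge, and Section \ref{sec:classes} constructs gauges. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:concl} lists what remains open. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation and problem description}
Let $K$ be a non-empty compact subset of a metric space $(\X,d)$. We write $B_t(A)=\{y: d(y,A)<t\}$, with $d(y,\emptyset)=\infty$. An \emph{$\e$-sample} of $K$ is a finite set $P\subset\X$ with Hausdorff distance $d_H(P,K)<\e$.

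As in \cite{M}, we assume that $K$ is a neighborhood retract and that small balls are strongly convex. Precisely, there are $\kappa>0$ and a retraction $\pi:B_\kappa(K)\to K$, and any two points of an open ball of radius at most $\kappa$ centered in $B_\kappa(K)$ are joined by a unique shortest path, which lies in the ball and depends continuously on its ends. The convexity assumption holds in $\R^n$ and in complete Riemannian manifolds. For $4t<\kappa$, put
$$\chi(t)=3t+\sup\{d(y,\pi(y)) : d(y,K)\le 4t\}.$$
Compactness of $K$ gives $\chi(t)\to0$ as $t\to0$.

Homology is singular, has integer coefficients, and is summed over all degrees. Subgroups and homomorphisms are graded. For an open set $U$ and $x\in K$, let
$$F(U)=H(K,K-U),\qquad \LH_x=H(K,K-\{x\}).$$
A class $a\in F(U)$ restricts to $a|_V\in F(V)$ for $V\subseteq U$, and to $a_x\in\LH_x$ for $x\in K\cap U$. Since singular chains have compact support, $\LH_x$ is the direct limit of the groups $F(B_t(x))$. Our task is to determine from $P$ which groups $\LH_x$ occur and where.

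\subsection{Vietoris--Rips complexes}
The simplices of $\rips_t(P)$ are the subsets of $P$ of diameter at most $2t$. Given $\delta\ge\e$, define
$$\hF(U)=\im\Big(H\big(\rips_\e(P),\rips_\e(P-U)\big)\to H\big(\rips_\delta(P),\rips_\delta(P-U)\big)\Big).$$
These groups also have restriction maps. For $R>r$, the group
$$\hI(p;R,r)=\im\big(\hF(B_R(p))\to\hF(B_r(p))\big)$$
is exactly the estimator of \cite[Corollary 1]{M}.

Given $\eta>0$, write $U\succ V$ if $U$ contains every point within distance $\eta$ of a point of $V$. The next lemma is a version of the interleaving in \cite[Lemma 2]{M} that holds for all open sets at once. The maps in its proof are classical; compare \cite{Hau}.

\begin{lemma}\label{lem:inter}
Let $P$ be an $\e$-sample of $K$, and suppose that $\chi(\e)\le\delta<\kappa/4$ and $\chi(\delta)\le\eta$. For $U\succ V$ there are homomorphisms
$$\alpha:F(U)\to\hF(V),\qquad \beta:\hF(U)\to F(V)$$
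that commute with restrictions. If $U\succ V\succ W$, then $\beta\alpha:F(U)\to F(W)$ and $\alpha\beta:\hF(U)\to\hF(W)$ are the restriction maps.
\end{lemma}

\begin{proof}
A partition of unity subordinate to the balls $B_\e(p)$, $p\in P$, defines a map $\nu:K\to|\rips_\e(P)|$. The vertices carrying $\nu(x)$ lie in $B_\e(x)$.

Order $P$ and define $\lambda:|\rips_\delta(P)|\to\X$ by induction on skeleta. It is the inclusion on vertices. In a simplex with least vertex $v$, it sends the segment from $v$ to a point $z$ of the opposite face to the shortest path from $v$ to $\lambda(z)$. The image of a simplex then lies in every strongly convex ball containing its vertices. Let $t\in\{\e,\delta\}$, and let $z$ lie in a simplex of $\rips_t(P)$ with a vertex $v$. Then $\lambda(z)\in B_{3t}(v)\subseteq B_{4t}(K)$, so
\begin{equation}\label{eq:move}
d(\pi\lambda(z),v)\le\chi(t)\le\eta .
\end{equation}
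For $U\succ V$ we thus have maps of pairs
\begin{align*}
\nu&:(K,K-U)\to(|\rips_\e(P)|,|\rips_\e(P-V)|),\\
\pi\lambda&:(|\rips_\delta(P)|,|\rips_\delta(P-U)|)\to(K,K-V).
\end{align*}
They induce $\alpha$ and $\beta$.

Both $x$ and $\lambda\nu(x)$ lie in $B_\e(x)$. Applying $\pi$ to the shortest path between them gives a homotopy from the identity of $K$ to $\pi\lambda\nu$ that moves points by at most $\chi(\e)\le\eta$. It keeps $K-U$ outside $W$, which proves the claim about $\beta\alpha$.

Now let $z$ lie in a simplex $\sigma$ of $\rips_\e(P)$. By \eqref{eq:move}, each vertex carrying $\nu\pi\lambda(z)$ is within $\chi(\e)+\e\le2\delta\le\eta$ of each vertex of $\sigma$. All these vertices together span a simplex of $\rips_\delta(P)$, which lies in $\rips_\delta(P-W)$ if $\sigma\subseteq P-U$. The straight-line homotopy from $z$ to $\nu\pi\lambda(z)$ proves the claim about $\alpha\beta$.
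\end{proof}

For $r<R$, take $\e$ so small that $2\eta\le R-r$ is allowed. Then $F(B_R(x))\to F(B_r(x))$ factors through a subgroup of the homology of a finite pair, so \emph{its image is finitely generated}.

\subsection{Windows and transfer maps}
\begin{definition}
A \emph{window} is a pair $(R,r)$ with $R\ge4r>0$. It is \emph{faithful} at $x\in K$ if
\begin{itemize}
\item[(W1)] $F(B_{2R}(x))\to\LH_x$ is onto;
\item[(W2)] every $a\in F(B_{R/2}(x))$ with $a_x=0$ restricts to zero on $B_{2r}(x)$.
\end{itemize}
\end{definition}

Condition (W1) persists when $R$ decreases, and (W2) persists when $R$ increases or $r$ decreases. If $\LH_x$ is finitely generated, then (W1) holds for all small $R$. For any $R$, condition (W2) holds for all small $r$. Indeed, the image of $F(B_{R/2}(x))$ in $F(B_{R/4}(x))$ is finitely generated, so its subgroup of classes vanishing at $x$ dies at a finite stage of the direct limit.

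If $(R,r)$ is faithful at $x$ and $y\in K\cap B_{2r}(x)$, there is a unique \emph{transfer map} $g_{xy}:\LH_x\to\LH_y$ such that
\begin{equation}\label{eq:transfer}
g_{xy}(a_x)=a_y\quad\text{for all }a\in F(B_{R/2}(x)).
\end{equation}
It does not depend on the window: given two windows, lift a class of $\LH_x$ to the larger of the two balls and apply \eqref{eq:transfer} for both.

The sample computes both the groups and the transfer maps. The first part of the next lemma is the argument of \cite[Lemma 1]{M}.

\begin{lemma}\label{lem:window}
Assume the hypotheses of Lemma \ref{lem:inter}. Let $(R,r)$ be faithful at $x$, and let $d(p,x)+\eta\le r/2$.
\begin{enumerate}
\item The map $b\mapsto\beta(b)_x$ is an isomorphism $\hI(p;R,r)\to\LH_x$.
\item Suppose also that $(R',r')$ is faithful at $y\in B_{2r}(x)$, that $d(q,y)+\eta\le r'/2$, and that $B_{R'}(q)\subseteq B_r(p)$. Then these isomorphisms identify the restriction $\hI(p;R,r)\to\hI(q;R',r')$ with $g_{xy}$.
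\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$B_{2R}(x)\succ B_R(p)\succ B_{R/2}(x)\supseteq B_{2r}(x)\succ B_r(p)\succ B_{r/2}(x).$$
For $a\in F(B_{2R}(x))$, the class $\alpha(a)|_{B_r(p)}$ lies in $\hI(p;R,r)$ and is sent to $a_x$. So the map is onto by (W1). Suppose that $b\in\hF(B_R(p))$ and that $b|_{B_r(p)}$ is sent to zero. Then $\beta(b)\in F(B_{R/2}(x))$ vanishes at $x$, hence on $B_{2r}(x)$ by (W2). Applying $\alpha$ gives $b|_{B_r(p)}=0$. This proves (1). For (2), the class $\alpha(a)|_{B_{r'}(q)}$ is sent to $a_y=g_{xy}(a_x)$.
\end{proof}

\subsection{Stratified sets}\label{sec:strat}
We say that $\LH$ is \emph{locally constant along $S\subseteq K$ at $x\in S$} if there are an open set $U\ni x$ and a subgroup $A\subseteq F(U)$ that maps isomorphically onto $\LH_y$ for every $y\in S\cap U$. This condition is topological, and it is open in $S$.

When $\LH_x$ is finitely generated, the condition holds if and only if $g_{xy}$ is an isomorphism for all $y\in S$ near $x$. In one direction, apply \eqref{eq:transfer} to a faithful window with $B_{R/2}(x)\subseteq U$. In the other, take a faithful window with $r$ small, and let $A$ be the image of $F(B_{R/2}(x))$ in $F(B_{2r}(x))$.

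\begin{definition}
Let $\Sigma_0=K$, and let $\Sigma_{j+1}$ be the set of points of $\Sigma_j$ at which $\LH$ is not locally constant along $\Sigma_j$. These closed sets form the \emph{canonical filtration}. Put $X_j=\Sigma_j-\Sigma_{j+1}$. The connected components of the sets $X_j$ are the \emph{canonical strata}.

The set $K$ is \emph{constructible of depth $h$} if every $\LH_x$ is finitely generated and $\Sigma_h\ne\emptyset=\Sigma_{h+1}$. It is \emph{of finite type} if, in addition, each $X_j$ is locally connected and has finitely many components.
\end{definition}

This construction follows the pattern of the canonical stratifications in \cite{GM,N,BW}. It gives the smallest filtration of its kind. Indeed, suppose that $K=K_0\supseteq K_1\supseteq\cdots$ are closed and that $\LH$ is locally constant along each $K_j-K_{j+1}$. If $\Sigma_j\subseteq K_j$, then no point of $\Sigma_j-K_{j+1}$ lies in $\Sigma_{j+1}$. So $\Sigma_j\subseteq K_j$ for all $j$.

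A tame homology stratification in the sense of \cite{M} requires, among other things, that $F(B_r(x))\to\LH_y$ be an isomorphism for small $r$ and all $y\in B_r(x)$ in the stratum of $x$. Hence $\LH$ is locally constant along the strata, and each $\LH_x$ is finitely generated by the remark after Lemma \ref{lem:inter}. Removing the finitely many strata one at a time, in an order compatible with the frontier condition, shows that $K$ is constructible. Our definition places no condition on individual metric balls, and does not ask that strata be homology manifolds.

To treat canonical and prescribed strata together, call $X\subseteq K$ a \emph{piece} if $\LH$ is locally constant along $X$ and we are given a closed set $\partial X$, disjoint from $X$, such that $X\cup\partial X$ is closed. The sets
$$X^w=\{x\in X: d(x,\partial X)\ge w\},\qquad w>0,$$
are then compact. A stratum of a tame homology or Whitney stratification is a piece, with its usual boundary. Each $X_j$ is a piece, with $\partial X_j=\Sigma_{j+1}$. For a canonical stratum $Z\subseteq X_j$, put $Z^w=Z\cap X_j^w$.

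\section{Gauges and recovery}\label{sec:rec}

In this section $K$ is constructible of depth $h$, and we fix a finite family of pieces that includes $X_0,\dots,X_h$.

\subsection{Gauges}
Let $\phi$ be a positive non-decreasing function on an interval $(0,t_*]$, with $\phi(t)\le t/(100(h+1))$. We write $s\ll t$ if $t\le t_*$ and $0<s\le\phi(t)$.

\begin{definition}
The function $\phi$ is a \emph{gauge} for $K$ if the following hold.
\begin{itemize}
\item[(G1)] If $s\ll t$, then $4s<\kappa$ and $\chi(s)\le t$.
\item[(G2)] If $r\ll R\ll w$, $X$ is one of the pieces, and $x\in X^w$, then $(R,r)$ is faithful at $x$, and $g_{xy}$ is an isomorphism for all $y\in X\cap B_{2r}(x)$.
\item[(G3)] If $s\ll r$, $j<i$, and $x\in X_i^r$, then there are $k\ge j$ and $y\in X_k^s\cap B_{r/4}(x)$ such that $g_{xy}$ is defined and is not an isomorphism.
\item[(G4)] If $K$ is of finite type, $Z\subseteq X_j$ is a canonical stratum, and $s\ll t$, then
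\begin{itemize}
\item[(a)] $d(x,\Sigma_j-Z)\ge s$ for all $x\in Z^t$;
\item[(b)] $Z\subseteq B_{t/2}(Z^{2s})$;
\item[(c)] $Z^{t/2}$ lies in a connected subset of $Z^{2s}$.
\end{itemize}
\end{itemize}
\end{definition}

Condition (G2) says that windows work away from the boundary of a piece. Condition (G3) says that each singular point is witnessed by a point at which a smaller window works. Any positive non-decreasing function below a gauge is again a gauge.

\subsection{Recovery away from boundaries}
We first obtain a quantitative form of Mileyko's theorem.

\begin{theorem}\label{thm:single}
Let $\phi$ be a gauge, let $\e\ll\delta\ll\eta\ll r\ll R\ll w$, and let $P$ be an $\e$-sample of $K$. If $X$ is one of the pieces, $x\in X^w$, and $p\in P\cap B_\e(x)$, then $\hI(p;R,r)\approx\LH_x$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:inter} applies by (G1), the window is faithful at $x$ by (G2), and $\e+\eta\le r/2$. Now use Lemma \ref{lem:window}.
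\end{proof}

\subsection{Recovery at all points}\label{sec:all}
The procedure takes the sample $P$ and an increasing sequence of scales $\e=t_0,t_1,t_2,\dots$. It uses only the two Vietoris--Rips scales $\e$ and $\delta=t_1$. In round $j=0,1,\dots$, denote the ten numbers $t_{9j+2},\dots,t_{9j+11}$, in order, by
$$e_j,\ r',\ R',\ s,\ r,\ R,\ w,\ u,\ \bar u,\ e_{j+1}.$$
Start with $P_0=P$. As long as $P_j\ne\emptyset$, do the following.
\begin{enumerate}
\item Let $\Lambda_j$ be the set of $p\in P_j$ for which some $q\in P_j$ with $d(p,q)\le r/2$ has the property that the restriction
$$\hI(p;R,r)\to\hI(q;R',r')$$
is not an isomorphism.
\item Form the graph on $Y_j=\{p\in P_j: d(p,\Lambda_j)>u\}$ that joins points at distance at most $r'$. The \emph{clusters of level $j$} are the components of this graph that contain a point $p$ with $d(p,\Lambda_j)>\bar u$.
\item Give each point $p$ of these clusters the \emph{label} $\hI(p;R,r)$, and remove the clusters from $P_j$ to obtain $P_{j+1}$.
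\end{enumerate}
All groups are computed from the whole of $P$. The set $P_j$ only supplies the centers of the balls.

\begin{theorem}\label{thm:main}
Let $\phi$ be a gauge, let $\e=t_0\ll t_1\ll\cdots\ll t_{9h+11}$, and let $P$ be an $\e$-sample of $K$. Then the procedure stops after exactly $h+1$ rounds, and its clusters partition $P$. For $0\le j\le h$:
\begin{enumerate}
\item $d_H(P_j,\Sigma_j)<e_j$.
\item For every point $p$ of a cluster of level $j$, there is $x\in X_j\cap B_{e_j}(p)$ such that the label of $p$ is isomorphic to $\LH_x$.
\item If $x\in X_j^{e_{j+1}}$, then every $p\in P\cap B_\e(x)$ lies in a cluster of level $j$ and has label isomorphic to $\LH_x$.
\item If $K$ is of finite type, there is a bijection $Z\mapsto\widehat Z$ from the components of $X_j$ to the clusters of level $j$ such that $d_H(\widehat Z,Z)\le e_{j+1}$. Every label in $\widehat Z$ is isomorphic to the local homology of $K$ along $Z$.
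\end{enumerate}
\end{theorem}

\begin{proof}
By (G1), Lemma \ref{lem:inter} applies with $\eta=e_0$. We prove by induction that
\begin{equation}\label{eq:inv}
P\cap B_\e(\Sigma_j)\subseteq P_j\subseteq B_{e_j}(\Sigma_j),\qquad 0\le j\le h+1 .
\end{equation}
This gives (1) and the number of rounds. It is clear for $j=0$, so assume it for some $j\le h$. Call $x\in\Sigma_j$ an \emph{anchor} of $p\in P_j$ if $d(p,x)<e_j$. Every point of $P_j$ has an anchor. Since $e_j+\eta\le r'/2$, Lemma \ref{lem:window} applies to a point and its anchor for either window, provided that window is faithful at the anchor.

\emph{Step 1: $\Lambda_j\subseteq B_{2w}(\Sigma_{j+1})$.} Let $p,q\in P_j$ satisfy $d(p,\Sigma_{j+1})\ge2w$ and $d(p,q)\le r/2$, and choose anchors $x$ and $y$. Then $x,y\in X_j^w\subseteq X_j^s$ and $d(x,y)<2r$. By (G2), the window $(R,r)$ is faithful at $x$, the window $(R',r')$ is faithful at $y$, and $g_{xy}$ is an isomorphism. Lemma \ref{lem:window} shows that the restriction tested in the procedure is an isomorphism. Hence $p\notin\Lambda_j$.

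\emph{Step 2: $\Sigma_{j+1}\subseteq B_{(h+1)w}(\Lambda_j)$.} A point of $X_i-X_i^w$ is at distance less than $w$ from a point of $\Sigma_{i+1}$. Starting at $z\in\Sigma_{j+1}$ and making at most $h$ such moves, we reach a point $x\in X_i^w$ with $i>j$ and $d(z,x)\le hw$. Since $X_i^w\subseteq X_i^r$, condition (G3) gives $k\ge j$ and $y\in X_k^s\cap B_{r/4}(x)$ such that $g_{xy}$ is not an isomorphism. By (G2), the window $(R,r)$ is faithful at $x$ and $(R',r')$ is faithful at $y$. Choose $p\in P\cap B_\e(x)$ and $q\in P\cap B_\e(y)$. They lie in $P_j$ by \eqref{eq:inv}, and $d(p,q)\le r/2$. Lemma \ref{lem:window} gives $p\in\Lambda_j$, and $d(z,p)<(h+1)w$.

By these two steps, either $\Lambda_j$ and $\Sigma_{j+1}$ are both empty, or
\begin{equation}\label{eq:close}
d_H(\Lambda_j,\Sigma_{j+1})\le2(h+1)w\le u/50 .
\end{equation}

\emph{Step 3: the induction step and the labels.} Every $p\in P_j$ with $d(p,\Lambda_j)>\bar u$ lies in a cluster. So $P_{j+1}\subseteq B_{2\bar u}(\Sigma_{j+1})\subseteq B_{e_{j+1}}(\Sigma_{j+1})$. A point of $P\cap B_\e(\Sigma_{j+1})$ lies in $P_j$ and, by \eqref{eq:close}, not in $Y_j$. It therefore lies in $P_{j+1}$. This proves \eqref{eq:inv} for $j+1$.

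By \eqref{eq:close}, every anchor $x$ of a point $p\in Y_j$ lies in $X_j^{u/2}\subseteq X_j^w$. So $\hI(p;R,r)\approx\LH_x$ by (G2) and Lemma \ref{lem:window}, which gives (2). In the situation of (3), the point $p$ lies in $P_j$, has $x$ as an anchor, and satisfies $d(p,\Lambda_j)>\bar u$. This gives (3).

\emph{Step 4: the strata.} Anchors of equal or adjacent points of $Y_j$ lie in $X_j^w$ at distance less than $r'+2e_j<R$. By (G4a), they lie in the same canonical stratum. Thus all anchors of a cluster lie in one stratum $Z$. The cluster is contained in $B_{e_j}(Z)$, and its labels are the local homology along $Z$.

Conversely, fix a component $Z$ of $X_j$. By (G4c), there is a connected set $C$ with $Z^{\bar u/2}\subseteq C\subseteq Z^{2u}$. The points of $P\cap B_\e(C)$ lie in $Y_j$, by \eqref{eq:inv} and \eqref{eq:close}. Their $\e$-balls cover the connected set $C$, and $2\e\le r'$, so they lie in a single component $\widehat Z$ of the graph. By (G4b), $Z\subseteq B_{e_{j+1}/2}(Z^{2\bar u})$. In particular $Z^{2\bar u}$ is not empty. Sample points within $\e$ of it belong to $\widehat Z$ and are farther than $\bar u$ from $\Lambda_j$. Hence $\widehat Z$ is a cluster, its anchors lie in $Z$, and $Z\subseteq B_{e_{j+1}}(\widehat Z)$.

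Finally, any cluster with anchors in $Z$ contains a point $p$ with $d(p,\Lambda_j)>\bar u$. An anchor of $p$ lies in $Z^{\bar u/2}\subseteq C$, so $p$ is within $e_j+\e\le r'$ of a point of $\widehat Z$. The cluster is therefore $\widehat Z$. This proves (4).
\end{proof}

All errors in Theorem \ref{thm:main} are at most $t_{9h+11}$. Given any $T\le t_*$, the scales $t_k=\phi^{9h+11-k}(T)$, $k\ge1$, are admissible as soon as $\e\le\phi^{9h+11}(T)$; here powers denote iterates. So the error can be made to tend to zero with $\e$. If $\phi(t)=ct$, the choice $t_k=c^{-k}\e$ gives the error $c^{-(9h+11)}\e$, and gives $w=c^{-5}\e$ in Theorem \ref{thm:single}. If $\phi$ is a multiple of a power of $t$, both quantities are $O(\e^\gamma)$ for some $\gamma>0$.

\section{Gauges for certain classes of stratified sets}\label{sec:classes}

\subsection{Constructible sets}
The following compactness statement is proved in the Appendix.

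\begin{lemma}\label{lem:unif}
Let $K$ be constructible, and let $L$ be a compact subset of a piece $X$.
\begin{enumerate}
\item For all small $R$, condition {\rm(W1)} holds at every point of $L$.
\item For every $R>0$ there is $r>0$ such that {\rm(W2)} holds at every $x\in L$ and, for each $y\in X\cap B_{2r}(x)$, some isomorphism $\LH_x\to\LH_y$ sends $a_x$ to $a_y$ for all $a\in F(B_{R/2}(x))$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:exist}
Every constructible compact neighborhood retract has a gauge, for any finite family of pieces.
\end{theorem}

\begin{proof}
Since $X^w\subseteq X^R$ for $R\le w$, condition (G2) follows if, whenever $s\ll t$, the conclusions of Lemma \ref{lem:unif} hold on $L=X^t$, with $R=s$ in part (1) and with $(R,r)=(t,s)$ in part (2). These two requirements, as well as (G1), (G3) and (G4), become weaker when the larger scale grows or the smaller one shrinks. It is therefore enough to meet each of them for a fixed larger scale and a sufficiently small smaller scale. We can then take for $\phi$ a non-decreasing function that is constant on dyadic intervals. For (G1) we use $\chi(s)\to0$, and for (G2) we use Lemma \ref{lem:unif}.

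For (G3), let $L=X_i^r$ and $j<i$. Lemma \ref{lem:unif} gives a window $(R,\rho)$, with $\rho\le r/8$, that is faithful on all of $L$ and makes $g_{zx}$ an isomorphism for $z,x\in L$ with $d(z,x)<2\rho$. Each $z\in L$ lies in $\Sigma_{j+1}$, so there is $y=y(z)\in\Sigma_j\cap B_\rho(z)$ such that $g_{zy}$ is not an isomorphism. Let $x\in L\cap B_\rho(z)$. Every class of $\LH_z$ lifts to $B_{2R}(z)\supseteq B_{R/2}(x)$, so \eqref{eq:transfer} gives $g_{zy}=g_{xy}g_{zx}$. Thus $g_{xy}$ is not an isomorphism, and $d(x,y)<r/4$. Finitely many balls $B_\rho(z)$ cover $L$. For small $s$, each of the corresponding points $y(z)$ lies in some $X_k^s$ with $k\ge j$.

For (G4), the stratum $Z$ is open and closed in $X_j$. So $Z^t$ is compact and disjoint from the closed set $\Sigma_j-Z$, which gives (a). A finite $t/2$-net in $Z$ gives (b). Finally, $Z$ is connected, locally connected and locally compact, so each of its compact subsets lies in a compact connected subset. This gives (c).
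\end{proof}

Together with Theorem \ref{thm:single}, this contains \cite[Corollary 1]{M}. It also shows that Theorem \ref{thm:main} applies to every set considered there.

\subsection{Locally polyhedral sets}
For the rest of the paper, $\X=\R^n$. Let $\Delta$ be a family of subsets of $\{1,\dots,m\}$ that is closed under taking subsets. The associated \emph{model} is
$$Q=\{\xi\in[0,\infty)^m:\supp\xi\in\Delta\},$$
with the maximum metric. Its \emph{faces} are the sets $Q_\sigma=\{\xi\in Q:\supp\xi=\sigma\}$, $\sigma\in\Delta$. Let $\xi^t$ be obtained from $\xi$ by replacing all coordinates smaller than $t$ by zero. Then $\xi^t\in B_t(\xi)$, and every face $Q_\tau$ that meets $B_t(\xi)$ has $\tau\supseteq\supp\xi^t$. In the next lemma, which is proved in the Appendix, $F$ and $\LH$ refer to $Q$.

\begin{lemma}\label{lem:model}
Let $\xi\in Q$, $B=B_t(\xi)$, and $\sigma=\supp\xi^t$.
\begin{enumerate}
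\item The map $F(B)\to\LH_\zeta$ is an isomorphism for every $\zeta\in B\cap Q_\sigma$.
\item For any face $Q_\tau$, this map is an isomorphism either for all $\zeta\in B\cap Q_\tau$ or for none.
\item Let $S\supseteq Q_\sigma$ be a union of faces. Then $\LH$ is locally constant along $S$ at $\xi^t$ if and only if $F(B)\to\LH_\zeta$ is an isomorphism for all $\zeta\in S\cap B$.
\end{enumerate}
\end{lemma}

Let $\mu$ be a concave homeomorphism of $[0,\infty)$. A \emph{$\mu$-chart} of $K$ is a homeomorphism $\theta$ from a relatively open subset of $K$ onto $Q\cap[0,3)^m$, for some model $Q$, such that $\theta$ and $\theta^{-1}$ have modulus of continuity $C\mu$ for some constant $C$. A \emph{$\mu$-atlas} is a finite family of $\mu$-charts such that the sets $\theta^{-1}(Q\cap[0,1)^m)$ cover $K$. It is \emph{adapted} to a piece $X$ if $X$ and $\partial X$ correspond to unions of faces in each chart.

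A function is \emph{built from $\mu$} if it is a finite composition of copies of $\mu^{-1}$ and multiplications by positive constants. Each such function is $O(t)$ near zero. Hence any finitely many of them are bounded below, near zero, by a single one, namely a composition of small multiples of them. The next lemma is also proved in the Appendix.

\begin{lemma}\label{lem:retract}
A compact set $K\subset\R^n$ with a $\mu$-atlas has a neighborhood retraction $\pi$ such that $|\pi(y)-y|\le C\mu^k(d(y,K))$ for some $C$ and some iterate $\mu^k$.
\end{lemma}

\begin{theorem}\label{thm:atlas}
A compact set $K\subset\R^n$ with a $\mu$-atlas is a neighborhood retract of finite type. It has a gauge built from $\mu$ for the pieces $X_j$ together with any finitely many pieces to which the atlas is adapted.
\end{theorem}

\begin{proof}
Lemma \ref{lem:retract} provides the retraction and (G1). By excision, a chart identifies the groups $F(U)$ for $K$ and for $Q$ whenever the closure of $U\cap K$ lies in its domain. In particular it identifies the canonical filtrations.

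Rescaling the coordinates of $Q$ acts transitively on each face, so every $\Sigma_j$ corresponds to a closed union of faces. By Lemma \ref{lem:model}(1), the groups $\LH_x$ are finitely generated and locally constant along faces. Thus $\Sigma_{j+1}$ omits the maximal faces of $\Sigma_j$, and $K$ is constructible. A union of faces is star-shaped near each of its points, and each face meets $[0,3)^m$ in a convex set. So $K$ is of finite type, and its canonical strata are unions of faces in each chart.

Put $N_t(x)=\theta^{-1}(B_t(\theta(x)))$. There are $\rho\in(0,1)$ and a function $\psi(t)=c\mu^{-1}(ct)$, with $\psi(t)\le t$ for $t\le\rho$, such that
\begin{equation}\label{eq:balls}
K\cap B_{\psi(t)}(x)\subseteq N_t(x),\qquad N_{\psi(t)}(x)\subseteq B_t(x)
\end{equation}
in every chart, whenever $\theta(x)\in[0,2]^m$ and $t\le\rho$. All scales below are at most $\rho$. For each $x$ we use a chart with $\xi=\theta(x)\in[0,1)^m$, and we identify subsets of $K$ with their images in the chart.

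\emph{Condition {\rm(G2)}.} Let $x\in X^w$ and $t\le\psi(w)$. Then $N_t(x)$ misses $\partial X$. The point $\xi^t$ lies in $N_t(x)$ and in the closure of the face of $\xi$, so it lies in $X$. By Lemma \ref{lem:model}(3),
\begin{equation}\label{eq:exact}
F(N_t(x))\to\LH_y\ \text{ is an isomorphism for all }y\in X\cap N_t(x).
\end{equation}
If $2R\le\psi^2(w)$, then $K\cap B_{2R}(x)\subseteq N_{\psi(w)}(x)$, and (W1) follows. If also $2r\le\psi^2(R/2)$, then
$$K\cap B_{2r}(x)\subseteq N_{\psi(R/2)}(x)\subseteq B_{R/2}(x).$$
So \eqref{eq:exact} gives (W2), and shows that $g_{xy}$ is an isomorphism for $y\in X\cap B_{2r}(x)$.

\emph{Condition {\rm(G3)}.} Let $x\in X_i^r$ and $j<i$. Put $R_1=\psi^2(r)/2$, $r_1=\psi^2(R_1/2)/2$, and $t=\psi(r_1)$. As just shown, $(R_1,r_1)$ is faithful at $x$, the map $F(N_t(x))\to\LH_x$ is an isomorphism, and $\xi^t\in X_i\subseteq\Sigma_{j+1}$. By Lemma \ref{lem:model}(2) and (3), there is a face $Q_\tau\subseteq\Sigma_j$, with $\tau\supseteq\supp\xi^t$, such that $F(N_t(x))\to\LH_y$ is an isomorphism for no $y\in Q_\tau\cap N_t(x)$.

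Let $y$ have coordinates $\max(\xi_v,t/2)$ for $v\in\tau$, and zero otherwise. Then $y\in Q_\tau\cap N_t(x)$, and $N_t(x)\subseteq B_{r_1}(x)\subseteq B_{r/4}(x)$. By \eqref{eq:transfer}, $g_{xy}$ is defined and is not an isomorphism. Let $y\in X_k$, so that $k\ge j$. Every face meeting $N_{t/2}(y)$ has $Q_\tau$ in its closure, and so is disjoint from $\Sigma_{k+1}$. Thus $y\in X_k^s$ whenever $s\le\psi(t/2)$.

\emph{Condition {\rm(G4)}.} Let $Z\subseteq X_j$ be a canonical stratum, and let $x\in Z^t$. The set $\Sigma_j\cap N_{\psi(t)}(x)$ misses $\Sigma_{j+1}$ and is star-shaped about $\xi^{\psi(t)}$. It therefore lies in $Z$, and (a) holds for $s\le\psi^2(t)$.

Now let $x$ be any point of $Z$. For $0\le u\le\rho$, let $x(u)$ have coordinates $\max(\xi_v,u)$ for $v\in\supp\xi$, and zero otherwise. This path stays in the face of $\xi$, hence in $Z$. The set $N_u(x(u))$ misses $\Sigma_{j+1}$, so $x(u)\in Z^{\psi(u)}$. Taking $u=\psi(t/2)/2$ gives (b) for $2s\le\psi(u)$.

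The distance in the model from a point $\zeta$ to the closure of $Q_\sigma$ is $\max_{v\notin\sigma}\zeta_v$. So the distance in the model from $x(u)$ to $\Sigma_{j+1}$ does not decrease with $u$. If $x\in Z^{t/2}$, then \eqref{eq:balls} shows that the whole path lies in $Z^{\psi^2(t/2)}$. It ends in $Z^{\psi(\rho)}$, which lies in a fixed compact connected set $C_Z\subseteq Z$. Choose $t_*$ smaller than the distance from $C_Z$ to $\Sigma_{j+1}$. Then the union of $C_Z$ and all these paths gives (c) for $2s\le\psi^2(t/2)$.

Each condition thus holds when the smaller scale is at most a function of the larger one that is built from $\mu$. A common lower bound for these functions and for $t/(100(h+1))$ is the required gauge.
\end{proof}

Suppose that $K$ is homeomorphic to a fixed polyhedron by a map that, together with its inverse, has modulus $C\mu$. Pull back a fixed atlas and fixed sets $C_Z$. Then all constants in this proof and in Lemma \ref{lem:retract} depend only on the polyhedron, $C$ and $\mu$. So all such sets $K$ have a \emph{common} gauge.

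\begin{corollary}\label{cor:rates}
Theorem \ref{thm:single} holds with $w\le w(\e)$, and Theorem \ref{thm:main} holds with $t_{9h+11}\le w(\e)$, in the following cases.
\begin{enumerate}
\item $w(\e)=C\e$, if $K$ is a closed union of strata of a transverse union of finitely many closed smooth submanifolds of $\R^n$. These strata may be included among the pieces.
\item $w(\e)=C\e$, if $K$ is bi-Lipschitz homeomorphic to a compact polyhedron.
\item $w(\e)=C\e^\gamma$ for some $\gamma>0$, if $K$ is compact and subanalytic. Any finitely many subanalytic pieces may be included.
\item Some $w(\e)\to0$, if $K$ is compact and triangulable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) As in \cite{M}, transversality means that each manifold is transverse to the strata of the union of the preceding ones. The normal spaces of the manifolds through a point are then linearly independent. So there are smooth local coordinates $z$, centered at the point, in which these manifolds are coordinate subspaces. The map $z\mapsto(\max(z_i,0),\max(-z_i,0))_{i\le n}$ is a bi-Lipschitz homeomorphism of $\R^n$ onto a model. Near the origin, each face lies in one connected stratum or in the complement of the union. After rescaling, this gives an adapted chart of $K$ with $\mu(t)=t$. Finitely many such charts form an atlas, and the gauge of Theorem \ref{thm:atlas} is linear.

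(2) Subdivide the polyhedron so that a given point is a vertex. Its star is then mapped, linearly on each simplex, onto a neighborhood of the origin in the model whose family $\Delta$ is the link. So again $\mu(t)=t$ works.

(3) A compact subanalytic set has a triangulation $T$ with subanalytic graph that is compatible with any finitely many subanalytic subsets \cite{Har}. \L{}ojasiewicz's inequality \cite[Theorem 6.4]{BM} says that two continuous subanalytic functions with the same zeros on a compact set are each bounded by a constant times a positive power of the other, in absolute value. Applied to $|x-y|$ and $|T(x)-T(y)|$, it shows that $T$ and $T^{-1}$ are H\"older. Hence there is an adapted atlas with $\mu$ a power, and the gauge is a multiple of a power.

(4) A triangulation and its inverse are uniformly continuous, so they have a common concave modulus $\mu$.
\end{proof}

Part (1) is the bound proposed in \cite[Section 5]{M}. Compact Whitney stratified sets are triangulable \cite{G}, so Corollary \ref{cor:intro} follows.

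The scales in Corollary \ref{cor:rates} depend on $K$. This can be avoided at the cost of a slower rate.

\begin{corollary}\label{cor:free}
Run the procedure with $t_0=\e$ and $t_{k+1}=1/\log(1/t_k)$. For every compact subanalytic set $K$, the conclusions of Theorem \ref{thm:main} hold for all sufficiently small $\e$, and the errors tend to zero.
\end{corollary}

\begin{proof}
Near zero, $e^{-1/t}$ is smaller than any positive multiple of a power of $t$, so it is a gauge for $K$. For fixed $k$, we have $t_k\to0$ as $\e\to0$. The procedure stops by itself and does not need to know $h$.
\end{proof}

\subsection{Strata that are homology manifolds}
Canonical strata need not be homology manifolds. The same method recovers a filtration whose strata are. Let $T_0=K$. Let $T_{j+1}$ be the set of points of $T_j$ at which the local homology of at least one of $T_0,\dots,T_j$ is not locally constant along $T_j$. This is a very strong homological stratification in the terminology of \cite{BW}; compare \cite{N}.

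Modify round $j$ of the procedure as follows. Insert two scales, so that $e_j\ll\delta_j\ll\eta_j\ll r'$. Replace $\hF$ by $\hF_0\oplus\dots\oplus\hF_j$, where $\hF_i$ is built from the sample $P_i$ with Vietoris--Rips scales $e_i$ and $\delta_i$.

\begin{theorem}\label{thm:manifold}
Let $K$ have a $\mu$-atlas. Then the components of the sets $T_j-T_{j+1}$ are finitely many homology manifolds. For a suitable function $\phi$ built from $\mu$, the modified procedure satisfies Theorem \ref{thm:main} with $T_j$ in place of $\Sigma_j$. Its labels at level $j$ give the local homology of each of $T_0,\dots,T_j$, and in particular the dimension of each stratum.
\end{theorem}

\begin{proof}
As in Theorem \ref{thm:atlas}, in every chart $T_j$ is a closed union of faces and $T_{j+1}$ omits its maximal faces. So the filtration is finite, it has finitely many strata, and each non-empty $T_j$ has a $\mu$-atlas. A component of $T_j-T_{j+1}$ is open in $T_j$. The local homology of $T_j$ is constant along it, and on a maximal face it is that of a Euclidean space. The component is therefore a homology manifold.

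Put $F_j(U)=\bigoplus_{i\le j}H(T_i,T_i-U)$. Lemma \ref{lem:retract} gives (G1) for each $T_i$. Lemma \ref{lem:model} holds for $F_j$ when $Q_\sigma\subseteq T_j$, because it holds for each summand. The local groups of $F_j$ are locally constant along $T_i-T_{i+1}$ for $i\ge j$, and $T_{j+1}$ is exactly the set where they are not locally constant along $T_j$. The proof of Theorem \ref{thm:atlas} uses only these facts. It gives (G2) for $F_j$ on the sets $T_i-T_{i+1}$ with $i\ge j$, gives (G3) for $F_j$ at the index $j$, and gives (G4).

Now repeat the induction in Theorem \ref{thm:main}. By \eqref{eq:inv} for $i\le j$, the set $P_i$ is an $e_i$-sample of $T_i$. Lemmas \ref{lem:inter} and \ref{lem:window} thus apply to every summand with $\eta=\eta_j$, and $e_j+\eta_j\le r'/2$. Steps 1--4 in round $j$ use only these lemmas and the conditions just listed.
\end{proof}

\section{Lower bounds}\label{sec:lower}

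In this section an \emph{estimator} is an arbitrary rule that receives $P$ and $\e$. There is nothing to estimate if $K$ is known, so a lower bound must concern a family of sets. We use families with a common gauge, on which Theorems \ref{thm:single} and \ref{thm:main} hold with one choice of scales.

Let $f$ be smooth and convex on $[0,1]$, with $f(0)=0$, $f>0$ on $(0,1]$, and $f'\le1$. For $0\le b\le1/2$, put
$$K_b=\big([-1,1]\times\{0\}\big)\cup\{(x,f(x)-f(b)): b\le x\le1\}.$$
This is a tripod with branch point $(b,0)$. Its three open legs and four vertices form a Whitney stratification, and $\Sigma_1$ is the set of vertices.

\begin{theorem}\label{thm:lower}
The sets $K_b$ have a common gauge built from $\mu=f^{-1}$ (extended linearly). Let $\e\le2f(1/2)$ and $b=f^{-1}(\e/2)$. There is an $\e$-sample of both $K_0$ and $K_b$ on which
\begin{enumerate}
\item every estimator of $\Sigma_1$ has Hausdorff error at least $b/2$ for one of the two sets;
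\item no assignment of groups to the sample points satisfies the conclusion of Theorem \ref{thm:single} for both sets with $w\le b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Map a fixed polyhedral tripod onto any $K_b$ so that the first coordinate is linear on each leg. These maps are uniformly Lipschitz. Their inverses are uniformly Lipschitz on pairs of points, except for pairs on the two different right legs. Let such a pair have first coordinates $b+u$ and $b+v$, the latter on the upper leg, and be at distance $D$. Then $|u-v|\le D$, and convexity gives $f(v)\le f(b+v)-f(b)\le D$. So $u+v\le D+2\mu(D)$. The maps and their inverses thus have a common modulus $C\mu$, and the remark after Theorem \ref{thm:atlas} applies.

For $b=f^{-1}(\e/2)$ we have $d_H(K_0,K_b)\le\e/2$. Take an $\e/2$-sample of $K_0$ that contains the origin. The two sets $\Sigma_1$ are at Hausdorff distance at least $b$, which gives (1). In $K_0$ the origin is a zero-dimensional stratum, with first local homology $\Z^2$. In $K_b$ it has first local homology $\Z$, and is at distance $b$ from the boundary of its stratum. This gives (2).
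\end{proof}

With $f(x)=x$, the linear rate is optimal up to the constant. With $f(x)=x^k/k$, the sets are semialgebraic and the error is at least of order $\e^{1/k}$. So no exponent serves for all semialgebraic curves. Finally, $f$ can be taken so flat at zero that $f^{-1}(\e/2)$ tends to zero more slowly than any prescribed rate. Thus the Whitney conditions alone yield no bound on $w(\e)$.

Corollary \ref{cor:free} also has no analogue for Whitney stratified sets. The proof is a diagonal argument of a kind that is familiar in hypothesis testing; see \cite{DP}.

\begin{theorem}\label{thm:nouniv}
For each of the following tasks, there is no estimator that performs it correctly for every compact Whitney stratified curve $K\subset\R^2$, all $\e$ below some $\e_0(K)>0$, and all $\e$-samples:
\begin{enumerate}
\item deciding whether $H_1(K,K-\{x\})$ has rank two for some $x\in K$;
\item returning the local homology at a sample point that is a zero-dimensional stratum.
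\end{enumerate}
\end{theorem}

\begin{proof}
Let $E(x)=e^{-1/x}$ for $x>0$, and $E(x)=0$ otherwise. Given $0<c_k\le2^{-k}$, put
$$f_m(x)=\sum_{k=2}^m c_kE(x-1/k),\qquad 2\le m\le\infty.$$
All these functions are smooth. Let $J_m$ be the union of $[0,1]\times\{0\}$ and the graph of $f_m$ over $[0,1]$. For finite $m$, this is a tripod, and the origin is an end point. The set $J_\infty$ is an arc, and the origin is an interior point of it. Each $J_m$ has a Whitney stratification in which the origin is a stratum. In both tasks, the correct answer for every finite $m$ differs from the correct answer for $J_\infty$.

Suppose that an estimator as in the statement exists. Having chosen $c_2,\dots,c_m$, take $\e_m<\min(\e_0(J_m),1/m)$ and an $\e_m/2$-sample $P^{(m)}$ of $J_m$ containing the origin. Require $c_k<2^{-k}\e_m$ for all $k>m$. Then $d_H(J_m,J_\infty)<\e_m/2$, so $P^{(m)}$ is an $\e_m$-sample of $J_\infty$. On the input $(P^{(m)},\e_m)$, the estimator gives the answer for $J_m$. It therefore fails for $J_\infty$ along a sequence $\e_m\to0$, which is a contradiction.
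\end{proof}

\section{Conclusion}\label{sec:concl}

The exceptional region in local homology inference comes from using one window at all points. With two windows for each level of the canonical filtration, Vietoris--Rips complexes recover the strata and label every sample point correctly. For sets that are locally bi-Lipschitz to polyhedra, the resulting error has the optimal order $\e$.

For a general modulus $\mu$, a gap remains. Our lower bound has order $\mu(\e)$, while the upper bound is an iterate of $\mu$ whose length grows with the depth. We do not know the best exponent in the H\"older case, or whether it must depend on the depth. It would also be useful to have practical constants and a version of the procedure that tolerates outliers.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
(1) By local constancy, $L$ is covered by open sets $U$ such that $F(U)\to\LH_x$ is onto for all $x\in X\cap U$. For small $R$, each ball $B_{2R}(x)$ with $x\in L$ lies in one of them.

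(2) For $z\in L$, choose a faithful window $(R_z,r_z)$ with $R_z\le R/2$ such that $g_{zy}$ is an isomorphism for all $y\in X\cap B_{2r_z}(z)$. Cover $L$ by finitely many balls $B_{r_z}(z)$, and let $2r$ be the least of their radii. If $x\in L\cap B_{r_z}(z)$, then
$$B_{2r}(x)\subseteq B_{2r_z}(z)\subseteq B_{R_z/2}(z)\subseteq B_{R/2}(x).$$
Let $a\in F(B_{R/2}(x))$. By \eqref{eq:transfer}, $a_x=g_{zx}(a_z)$. If $a_x=0$, then $a_z=0$, so $a$ vanishes on $B_{2r_z}(z)$ and hence on $B_{2r}(x)$. This is (W2). For $y\in X\cap B_{2r}(x)$, the required isomorphism is $g_{zy}g_{zx}^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
(1) Regard $B$ as an open cube in $\R^m$. Push each point $z\ne\zeta$ of $Q\cap B$ along the ray from $\zeta$ until it reaches the boundary of the cube. Along the way, coordinates outside $\supp z$ stay zero, and those in $\supp z-\sigma$ increase. For $v\in\sigma$, the $v$-th coordinate stays at least $\xi_v-t\ge0$. So the point stays in $Q$. This is a deformation retraction of $Q-\{\zeta\}$ onto $Q-B$, and the claim follows.

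(2) Let $\zeta\in B\cap Q_\tau$, and let $B'\subseteq B$ be a small ball about $\zeta$. By (1), $F(B')\to\LH_{\zeta'}$ is an isomorphism for all $\zeta'\in B'\cap Q_\tau$. So the property in question is locally constant on $B\cap Q_\tau$, which is convex.

(3) The ``if'' part holds with $U=B$ and $A=F(B)$. Conversely, let $U$ and $A$ exhibit local constancy at $\xi^t$, and let $B'\subseteq U\cap B$ be a small ball about $\xi^t$. By (1), the groups $F(B)$ and $F(B')$ map isomorphically onto $\LH_{\xi^t}$, as does $A$. Hence $F(B)\to F(B')$ and $A\to F(B')$ are isomorphisms. It follows that $F(B)\to\LH_\zeta$ is an isomorphism for all $\zeta\in S\cap B'$. Every face that meets $B$ also meets $B'$, so (2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retract}]
For a model $Q\subseteq\R^m$, define a continuous map $\pi_Q$ on $\R^m$ by
$$\pi_Q(\zeta)_v=\max(\zeta_v-d(\zeta,Q),0).$$
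The support of $\pi_Q(\zeta)$ lies in that of any point of $Q$ nearest to $\zeta$. So $\pi_Q$ is a retraction onto $Q$, and it moves $\zeta$ by at most $d(\zeta,Q)$.

Let $\theta$ be a chart, and put $L_\theta=\theta^{-1}(Q\cap[0,1]^m)$. A real function with a concave modulus of continuity extends to the ambient space with the same modulus \cite{Mc}. So $\theta$ extends to a map $\Theta:\R^n\to\R^m$ with modulus $C\mu$. On a small neighborhood $G$ of $L_\theta$ in $\R^n$, the map $\pi_\theta=\theta^{-1}\pi_Q\Theta$ is defined, takes values in $K$, and fixes $K\cap G$. If $y\in G$ and $x\in K$ is a nearest point, at distance $D$, then $x$ lies in the domain of $\theta$ and $\pi_Q\Theta(y)$ is within $2C\mu(D)$ of $\theta(x)$. Hence
$$|\pi_\theta(y)-y|\le D+C\mu(2C\mu(D))\le C'\mu^2(D).$$
Choose a continuous $\lambda_\theta:\R^n\to[0,1]$ that has compact support in $G$ and equals $1$ near $L_\theta$. Define $f_\theta(y)=y+\lambda_\theta(y)(\pi_\theta(y)-y)$ on $G$, and $f_\theta(y)=y$ elsewhere. This map fixes $K$, obeys the same bound, and sends a neighborhood of $L_\theta$ into $K$.

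Let $\pi$ be the composition of the maps $f_\theta$ over all $N$ charts. It moves a point $y$ near $K$ by at most $C''\mu^{2N}(d(y,K))$, and so does each partial composition. Such a point is near some $L_\theta$, and it remains near $L_\theta$ until $f_\theta$ is applied. It is then sent into $K$, where the remaining maps fix it. So $\pi$ retracts a neighborhood of $K$ onto $K$.
\end{proof}

\end{document}
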